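# A short proof of the explicit gauge trivialization of ambient symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko and Shadrin gave two explicit formulas for the gauge transformation that trivializes a homologically trivial ambient symmetry of the Maurer–Cartan equation, one in the gauge Lie algebra and one in the gauge group. We prove both formulas, and their agreement, by iterating a linear integral equation. The iteration produces the nested brackets and their coefficients together. The proof uses only formal calculus and two elementary integrals.

## 1. The theorem

### Setting

We work over a field $\Bbbk$ of characteristic zero, with homological grading. Let $\mathfrak g=F^0\mathfrak g\supseteq F^1\mathfrak g\supseteq\cdots$ be a complete filtered dg Lie algebra; the case $\mathfrak g=F^1\mathfrak g$ is included. Let $\alpha\in F^1\mathfrak g_{-1}$ satisfy $d\alpha+\frac12[\alpha,\alpha]=0$. Put $\bar{\mathfrak g}=\mathfrak g\oplus\Bbbk\delta$, where $|\delta|=-1$, $[\delta,\delta]=0$ and $[\delta,x]=dx$.

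Let $V$ be the suspension of $\mathfrak g$, and write $\tilde x\in V$ for the suspension of $x$. Consider families $p=(p_n)_{n\ge1}$ of filtered, graded symmetric maps $p_n\colon V^{\otimes n}\to V$. They form a pre-Lie algebra under the usual insertion product, with Koszul signs:
$$
(p\star q)(v_1,\dots,v_n)=\sum_{\varnothing\ne I\subseteq\{1,\dots,n\}}\pm\,p\bigl(q(v_I),v_{I^c}\bigr).
$$
The dg Lie structure is encoded by the family $Q$ with components $Q_1(\tilde x)=-\widetilde{dx}$ and $Q_2(\tilde x,\tilde y)=(-1)^{|x|}\widetilde{[x,y]}$. It satisfies $Q\star Q=0$, and $[Q,-]$ is the differential denoted $\partial^\phi$ in [DS]. From now on we omit the tildes. For $a\in F^1V_0=F^1\mathfrak g_{-1}$, put
$$
p(a)=\sum_{n\ge1}\frac1{n!}\,p_n(a,\dots,a).
$$

Fix a family $f$ of degree $1$ supported in arities $\ge2$, and let
$$
\lambda=[Q,f]=Q\star f+f\star Q,\qquad r(p)=p\star\lambda .
$$
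The *ambient action* of $\lambda$ on $\alpha$, and the elements $f_i\in\mathfrak g_0$ for $i\geq 1$, are defined by
$$
\lambda.\alpha=\sum_{k\ge0}\frac{(r^k\,\mathrm{id})(\alpha)}{k!},\qquad
f_i=\frac{(r^{i-1}f)(\alpha)}{(i-1)!}.
$$
As in [DS], $f_i$ always denotes this element, and not an arity component of $f$. Since $r$ raises arity, $(r^kp)(\alpha)\in F^{k+1}$ for every $p$. In particular $f_i\in F^i\mathfrak g_0$.

### Statement

Let $\operatorname{des}\sigma$ be the number of $j$ with $\sigma(j)>\sigma(j+1)$. Put
$$
\pi(i_1,\dots,i_n)=\frac1{i_1(i_1+i_2)\cdots(i_1+\dots+i_n)},
$$
and define
$$
\xi=\sum_{n\ge1}\ \sum_{i_1,\dots,i_n\ge1}\ \sum_{\substack{\rho\in S_n\\ \rho(1)=1}}
\frac{(-1)^{\operatorname{des}\rho^{-1}}}{n\binom{n-1}{\operatorname{des}\rho^{-1}}}\,
\pi(i_{\rho(1)},\dots,i_{\rho(n)})\,
\operatorname{ad}_{f_{i_n}}\cdots\operatorname{ad}_{f_{i_2}}(f_{i_1}),
\tag{1}
$$
$$
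G=1+\sum_{n\ge1}\ \sum_{i_1,\dots,i_n\ge1}\pi(i_1,\dots,i_n)\,f_{i_n}\cdots f_{i_1}.
\tag{2}
$$
Here $\xi\in F^1\mathfrak g_0$, and $G$ lies in the completed enveloping algebra $\widehat{\mathcal U}(\bar{\mathfrak g})$. Both sums are finite modulo each $F^N$.

**Theorem (Dotsenko–Shadrin).**

- **(a)** $\exp(\operatorname{ad}_\xi)(\delta+\alpha)=\delta+\lambda.\alpha$.
- **(b)** $G$ is group-like, and $G\,(\delta+\alpha)=(\delta+\lambda.\alpha)\,G$.
- **(c)** $G=e^\xi$.

These are Theorem 3.6, Theorem 3.7 and the comparison in §3.3 of [DS], in the numbering of the arXiv version. Part (b) is stated there in dendriform notation and for a universal Lie algebra. We recover that form in §4.

### Previous proofs

The existence of some $\xi$ satisfying (a) is [DSVV, Prop. 3.17], where it is proved by a general homotopical argument.

The proof of (a) in [DS] first reduces it, by a telescoping sum and an expansion over V-shaped permutations, to a logarithm in Loday's operad of rational functions. It then passes through the Zinbiel operad to the first Eulerian idempotent, and relies on three classical results:

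1. The descent formula for the coefficients of that idempotent, equivalently of the logarithm of a time-ordered exponential [So, MP, St].
2. The theorem that this associative expression is a Lie element [M, So].
3. The rule for reading off the coordinates of a multilinear Lie element in Dynkin's basis [Dy].

Part (b) has a separate proof in [DS], by an induction for the coproduct and a dendriform computation. Part (c) takes a third computation.

A shorter route to (a) can be assembled from the literature. Once the differential equation of §2 is available, (1) can be recognized as the Magnus expansion in Dynkin's basis. That expansion was obtained by Bandiera and Schätz [BS] and by Arnal, Casas and Chiralt [ACC]. Quoting it would only move the difficulty elsewhere. The proof in [BS] uses pre-Lie logarithms and identities for trees, and the shorter proof in [ACC] again rests on results 1–3.

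### What is new

The contribution is the proof in §3, which neither assumes nor reproves results 1–3. We never expand a logarithm in associative words, so we never have to show that such an expansion is a Lie element or convert it into brackets. Instead, we show that the integrand naturally attached to (1) satisfies a linear equation, (9) below. The Leibniz rule then identifies its integral with $\log G$. This one calculation gives (c), and each of (a) and (b) follows in a few lines.

The formulas themselves are not new, and the tools have known sources. Weighting ascents by $1-s$ and descents by $-s$, and then integrating over $s$, comes from the resolvent method of Mielnik and Plebański [MP]. Lakos [L] developed that method for convergence estimates, including in the Lie setting. Equation (10) is a form of the classical derivative formula behind Magnus's equation [M]. Passing from a path of Maurer–Cartan elements to a gauge transformation is the standard idea behind the equivalence of homotopy and gauge equivalence; see, for example, [CL, Thm. 4.4]. Everything we need from these ideas is proved below.

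### Calculus conventions

A *path* in a complete filtered space is a power series in $t$ that is a polynomial modulo each $F^N$. We use the same convention in several variables. Paths can be differentiated, integrated and evaluated at $0$ and $1$.

Multiple integrals are computed monomial by monomial. The scalar integrals that occur are polynomials with rational coefficients in the remaining variables. Their identities can therefore be checked over $\mathbb R$, and then hold over $\Bbbk$. We need two:
$$
\int_{0<t_1<\dots<t_n<1}t_1^{i_1-1}\cdots t_n^{i_n-1}\,dt_1\cdots dt_n=\pi(i_1,\dots,i_n),
\tag{3}
$$
$$
\int_0^1s^j(1-s)^{n-1-j}\,ds=\frac1{n\binom{n-1}{j}}\qquad(0\le j\le n-1).
\tag{4}
$$
The first follows by integrating over $t_1,t_2,\dots$ in turn. The second is Euler's beta integral.

## 2. The ambient flow

Put
$$
A(t)=\sum_{i\ge1}f_i\,t^{i-1}.
$$
The following lemma is the generating-function form of the relations in [DS, §1].

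**Lemma.** There is a path $z(t)$ in $\bar{\mathfrak g}_{-1}$ with $z(0)=\delta+\alpha$, $z(1)=\delta+\lambda.\alpha$ and
$$
z'=[A,z].
\tag{5}
$$

*Proof.* Write $Dp_a(v)=\sum_{n\ge1}p_n(v,a,\dots,a)/(n-1)!$ for the derivative of $p$ at $a$. The definition of $\star$ gives
$$
(p\star q)(a)=Dp_a\bigl(q(a)\bigr).
$$

Let $a(t)\in (F^1V_0)[[t]]$ be the solution of $a'=\lambda(a)$ with $a(0)=\alpha$; its coefficients are determined recursively. By the chain rule, $\frac{d}{dt}p(a)=(rp)(a)$ for every $p$. Taylor's formula therefore gives
$$
p(a(t))=\sum_{k\ge0}\frac{t^k}{k!}\,(r^kp)(\alpha).
$$
Taking $p=\mathrm{id}$ shows that $a$ is a path with $a(1)=\lambda.\alpha$. Taking $p=f$ gives $f(a(t))=A(t)$.

Since $[Q,\lambda]=[Q,[Q,f]]=0$, we have
$$
\tfrac{d}{dt}Q(a)=(Q\star\lambda)(a)=(\lambda\star Q)(a)=D\lambda_a\bigl(Q(a)\bigr).
$$
This is a homogeneous linear equation for $Q(a)$, with initial value $Q(\alpha)=-d\alpha-\frac12[\alpha,\alpha]=0$. Hence $Q(a)=0$, and
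$$
a'=\lambda(a)=DQ_a\bigl(f(a)\bigr)+Df_a\bigl(Q(a)\bigr)=-dA+[A,a]=[A,\delta+a].
$$
Take $z=\delta+a$. ∎

## 3. The logarithm

In this section, $f_i\in F^i\mathcal A$ are arbitrary elements of a complete filtered unital associative algebra $\mathcal A$, and brackets are commutators. Define $A(t)$, $\xi$ and $G$ by the same formulas as before. Put
$$
U(t)=1+\sum_{n\ge1}\int_{t<t_1<\dots<t_n<1}A(t_n)\cdots A(t_1)\,dt_1\cdots dt_n .
$$
Differentiating the lower limit and using (3), we get
$$
U'=-UA,\qquad U(1)=1,\qquad U(0)=G.
$$
Since $U\in1+F^1\mathcal A$, it is invertible. For any path $y$ we have $(UyU^{-1})'=U\,(y'-[A,y])\,U^{-1}$. Therefore
$$
y'=[A,y]\quad\Longrightarrow\quad U(t)\,y(t)=y(1)\,U(t).
\tag{6}
$$

**Proposition.** $\log G=\xi$.

*Proof.* **Step 1: write $\xi$ as an integral.** Let $s$ be a parameter, and put
$$
K(u,v)=\begin{cases}1-s,&u>v,\\ -s,&u<v.\end{cases}
$$
With the convention $t_1=t$, define
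$$
Y(s,t)=\sum_{n\ge1}\int_{[t,1]^{n-1}}\ \prod_{j=1}^{n-1}K(t_{j+1},t_j)\;
\operatorname{ad}_{A(t_n)}\cdots\operatorname{ad}_{A(t_2)}A(t_1)\;dt_2\cdots dt_n .
$$
The term $n=1$ is $A(t)$. We claim that
$$
\xi=\int_0^1\!\!\int_0^1Y(s,t)\,ds\,dt .
\tag{7}
$$

In the $n$-th term on the right, $(t_1,\dots,t_n)$ ranges over the part of $[0,1]^n$ where $t_1$ is smallest. Cut this region into the simplices $t_{\rho(1)}<\dots<t_{\rho(n)}$ with $\rho(1)=1$. On such a simplex, $t_j>t_{j+1}$ exactly when $\rho^{-1}(j)>\rho^{-1}(j+1)$. So the product of the kernels is
$$
(-s)^k(1-s)^{n-1-k},\qquad k=\operatorname{des}\rho^{-1}.
$$
Integrating over $s$ by (4), and over the simplex by (3), gives exactly the terms of (1) indexed by $n$ and $\rho$. This proves (7).

**Step 2: find a linear equation for $Y$.** With $s$ and $t$ as parameters, consider the integral equation
$$
y(u)=A(t)+\int_t^u[A(v),y(v)]\,dv-s\int_t^1[A(v),y(v)]\,dv .
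\tag{8}
$$
Since $\operatorname{ad}_A$ raises the filtration, iteration converges to a solution.

For $t\le u\le1$, the two integrals combine into $\int_t^1K(u,v)[A(v),y(v)]\,dv$. Hence, for $n\ge2$, the iteration produces the bracket $\operatorname{ad}_{A(t_n)}\cdots\operatorname{ad}_{A(t_2)}A(t)$, integrated over $[t,1]^{n-1}$ with weight
$$
K(u,t_n)\prod_{j=2}^{n-1}K(t_{j+1},t_j).
$$
At $u=1$ the first factor is $1-s$. This equals $K(t_2,t_1)$, because $t_2>t_1=t$. Thus $y(1)=Y$.

Directly from (8), we have $dy/du=[A(u),y(u)]$ and
$$
s\,y(1)+(1-s)\,y(t)=A(t).
$$
Multiply the last equation on the left by $U=U(t)$ and apply (6). The result is
$$
s\,UY+(1-s)\,YU=-U'.
\tag{9}
$$

**Step 3: differentiate the logarithm.** Let $X=U-1$. Let $L$ and $R$ be the commuting operators of left and right multiplication by $X$, and put $M=sL+(1-s)R$. The operator $M$ raises the filtration, and (9) says that $(1+M)Y=-X'$.

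By the Leibniz rule, the binomial theorem and (4),
$$
\frac{(X^m)'}m=\frac1m\sum_{j=0}^{m-1}L^jR^{m-1-j}X'=\int_0^1M^{m-1}X'\,ds .
$$
Multiplying by $(-1)^{m-1}$ and summing over $m\ge1$ gives
$$
(\log U)'=\int_0^1(1+M)^{-1}X'\,ds=-\int_0^1Y\,ds .
\tag{10}
$$
Now integrate over $t\in[0,1]$. Since $U(1)=1$ and $U(0)=G$, equation (7) yields $\log G=\xi$. ∎

## 4. Proof of the theorem

Let $z$ be the path given by the Lemma.

**Part (a).** Let $\mathcal A$ be the algebra of filtered endomorphisms of $\bar{\mathfrak g}_{-1}$, where $F^i\mathcal A$ consists of those raising the filtration by at least $i$. Apply §3 to the elements $\operatorname{ad}_{f_i}$. Since $\operatorname{ad}$ preserves brackets and filtrations, the Proposition gives $U(0)=\exp(\operatorname{ad}_\xi)$. By (5),
$$
(Uz)'=U\bigl(z'-[A,z]\bigr)=0 .
$$
Hence $\exp(\operatorname{ad}_\xi)\,z(0)=U(1)\,z(1)=z(1)$.

**Parts (b) and (c).** Apply §3 to the elements $f_i$ of $\mathcal A=\widehat{\mathcal U}(\bar{\mathfrak g})$. The Proposition gives $G=e^\xi$. Since $\xi\in\mathfrak g_0$,
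$$
\Delta G=e^{\xi\otimes1+1\otimes\xi}=G\otimes G .
$$
Finally, (6) with $y=z$ and $t=0$ gives $G\,z(0)=z(1)\,G$. ∎

**The universal dendriform form of (b).** In [DS, §3.2] the Lie algebra is generated by symbols $a_i,b_i$ of weight $i$ and one symbol of weight zero, which we call $z_0$. It is completed by weight, and the relations are
$$
[b_n,z_0]=a_n-\sum_{i+j=n}\frac in\,[b_i,a_j].
$$
Put $f_i=i\,b_i$ and $z(t)=z_0+\sum_{j\ge1}a_jt^j$. After multiplication by $n$, the $n$-th relation is the coefficient of $t^{n-1}$ in (5). The proof above used only (5) and $f_i\in F^i$, so it applies unchanged.

For $x$ and $y$ of weights $i$ and $j$, the dendriform product of [DS] is $x\prec y=\frac i{i+j}\,xy$. Consequently
$$
b_{i_n}\prec\bigl(\cdots\prec(b_{i_2}\prec b_{i_1})\bigr)=\pi(i_1,\dots,i_n)\,f_{i_n}\cdots f_{i_1}.
$$
With $\beta=\sum_ib_i$, this says that $G=1+\sum_{n\ge1}\beta^{\prec n}$. So this element is group-like and satisfies $Gz_0=(z_0+\sum_ja_j)\,G$, which is exactly [DS, Thm. 3.7].
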